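\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ene}{\mathcal E}
\newcommand{\Reff}{\mathrm{Reff}}

\title{Network Design for $s$-$t$ Effective Resistance\\ via Integral Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of selecting $k$ edges of a graph so that the effective resistance between two given vertices is as small as possible.
Chan, Lau, Schild, Wong and Zhou obtained a randomized $8$-approximation by rounding a convex relaxation.

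We give a short proof of their theorem, with a deterministic algorithm and ratio $7/3$ against the same relaxation.
The algorithm sends as much integral flow as it can with energy at most $k$, and keeps the edges that carry flow.
The analysis uses one convexity inequality and the integrality of minimum cost flows.
The same method gives ratio $4/3+\eps$ for large budgets and, with one more cost function, ratio $2$ for all budgets.
This confirms their conjecture that the relaxation has integrality gap two.
\end{abstract}

\section{Introduction}

A network design problem asks for a small subgraph in which given terminals remain well connected.
For two terminals $s$ and $t$, the classical measures of connection are the distance and the number of edge-disjoint paths.
Chan, Lau, Schild, Wong and Zhou~\cite{CLSWZ} proposed the effective resistance as a measure that responds to both, and introduced the following problem.

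\begin{definition}[The $s$-$t$ effective resistance network design problem]
Given an undirected graph $G=(V,E)$ of unit resistors, distinct vertices $s,t$, and an integer $k$, minimize $\Reff_H(s,t)$ over the subgraphs $H$ of $G$ with $|E(H)| \leq k$.
\end{definition}

Let $d$ be the distance from $s$ to $t$ in $G$.
As in~\cite{CLSWZ}, we assume throughout that $k \geq d$, since otherwise no solution connects the terminals.
Allowing edges to be bought fractionally gives the convex program~\eqref{eq:CP} of Section~\ref{ss:convex}.
Its optimal value, which we denote by $R$, is a lower bound on the optimum.

The problem is NP-hard~\cite[Theorem~1.2]{CLSWZ}.
The main theorem of Chan et al.~\cite[Theorem~1.3]{CLSWZ} is a randomized polynomial time algorithm that finds a solution of effective resistance at most $8R$.
The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Main Results}

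The simpler proof also removes the randomness and lowers the constant.

\begin{theorem} \label{t:main}
A subgraph $H$ with at most $k$ edges and $\Reff_H(s,t) \leq \frac73 R$ can be found in deterministic polynomial time.
\end{theorem}

Chan et al.\ use a second rounding procedure to reach ratio $2+O(\eps)$ when $k \geq 2d/\eps^{10}$~\cite[Theorem~1.4]{CLSWZ}.
Here a stronger statement follows with no change to the algorithm.

\begin{theorem} \label{t:large}
If $\eps>0$ and $k \geq 4d/\eps^2$, then the subgraph in Theorem~\ref{t:main} has $\Reff_H(s,t) \leq (\frac43+\eps) R$.
\end{theorem}

\subsection{Other Results}

Chan et al.\ showed that the integrality gap of~\eqref{eq:CP} is at least two, and conjectured in their concluding remarks that this is the right value.
A short additional argument proves the conjecture.

\begin{theorem} \label{t:two}
A subgraph $H$ with at most $k$ edges and $\Reff_H(s,t) \leq 2R$ can be found in deterministic polynomial time.
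The integrality gap of~\eqref{eq:CP} over instances with $k \geq d$ is exactly two.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{CLSWZ}, which contains the only earlier proof we know of a constant ratio for all budgets.
Its authors also state, with the details omitted, that their algorithm can be derandomized and that a more involved analysis brings its ratio below $5$.
In an earlier thesis, Chan~\cite{Cha18} proposed a greedy algorithm that adds one path at a time and conjectured that it has ratio $3.95$.
We do not analyze that algorithm.

Lau and Zhou~\cite{LZ20} used spectral rounding to handle effective resistance constraints for all pairs at once.
Their bound on the number of edges has an additive term $O(|V|/\eps)$, so it is suited to budgets that are at least linear in $|V|$.
For the sum of the effective resistances over all pairs, Ghosh, Boyd and Saberi~\cite{GBS08} studied the fractional problem, and Yalamanchili and Bhaskara~\cite{YB26} recently gave bicriteria algorithms for adding edges to a given graph.

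\subsection{Techniques}

The proof in~\cite{CLSWZ} extracts a flow-conductance ratio from the KKT conditions of~\eqref{eq:CP}.
This ratio determines a number $T$ of paths, which are sampled from a decomposition of the electrical flow.
The expected size and the expected energy are estimated separately, and Markov's inequality combines them into a bicriteria guarantee.
The budget is then halved, and further arguments deal with small budgets and with small values of the ratio.

We keep their relaxation, and also their way of certifying a solution, which is to superpose $T$ paths and apply Thomson's principle.
Our starting point is that such a superposition is an integral flow, and \emph{the energy of an integral flow is at least the number of edges it uses}.
A single quantity therefore controls both the size and the resistance, and there are no longer two estimates to reconcile.

This quantity can be minimized exactly by a minimum cost flow computation.
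We show that the least energy $Q(T)$ of an integral flow of value $T$ satisfies
\[
Q(T) \leq T^2 R + k/4,
\]
where $1/4$ is the largest error made by interpolating $z^2$ linearly between integers.
Theorem~\ref{t:main} follows by using this inequality on both sides of the point where $Q$ crosses $k$.

The tools are standard.
Flows with piecewise linear convex costs are treated in~\cite[Chapter~14]{AMO93}, and the expression $x\psi(y/x)$ in Lemma~\ref{l:key} is the perspective function, familiar from relaxations of on/off decisions~\cite{FG06}.
No result of~\cite{CLSWZ} is assumed in the proofs.

\subsection{Organization}

Section~\ref{s:prelim} recalls two textbook facts.
Section~\ref{s:algorithm} proves Theorems~\ref{t:main} and~\ref{t:large}.
Section~\ref{s:gap}, which is not needed for those theorems, proves Theorem~\ref{t:two}.

\section{Preliminaries} \label{s:prelim}

We recall Thomson's principle in Section~\ref{ss:electric} and convex cost flows in Section~\ref{ss:mincost}.

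\subsection{Flows and Effective Resistance} \label{ss:electric}

Orient the edges of $G$ arbitrarily.
A \emph{flow of value $T$} is a vector $g \in \R^E$ whose net outflow is $T$ at $s$, is $-T$ at $t$, and is zero elsewhere.
Negative entries represent flow against the orientation.
The flow is \emph{integral} if $g \in \mathbb Z^E$.
Its \emph{support} is the subgraph of edges with $g_e \neq 0$, and its \emph{energy} is $\ene(g) := \sum_e g_e^2$.

We write $\Reff_x(s,t)$ for the effective resistance when each edge $e$ has conductance $x_e \geq 0$.
A subgraph corresponds to its indicator vector.
The following characterization may be taken as the definition.

\begin{fact}[Thomson's principle, see~\cite{DS84}] \label{f:Thomson}
$\Reff_x(s,t)$ is the minimum of $\sum_{e: x_e>0} f_e^2/x_e$ over the flows $f$ of value one that vanish wherever $x$ does.
It is infinite if there is no such flow.
\end{fact}

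A minimizer is called the electrical flow.
If $H$ is the support of an integral flow $g$ of value $T \geq 1$, then
\begin{equation} \label{eq:support}
|E(H)| \leq \ene(g)
\qquad \text{and} \qquad
\Reff_H(s,t) \leq \ene(g)/T^2,
\end{equation}
because $g_e^2 \geq 1$ on every edge of $H$, and $g/T$ is a flow of value one in $H$.

\subsection{Convex Cost Flows} \label{ss:mincost}

A \emph{cost function} is an even convex function $\psi: \R \to \R$ with $\psi(0)=0$ that is affine between consecutive integers.
The cost of a flow $g$ is $\sum_e \psi(g_e)$.
Let $C_\psi(T)$ be the minimum cost of a real flow of value $T$.

\begin{fact}[Integrality, see {\cite[Chapters~9 and~14]{AMO93}}] \label{f:integral}
For every integer $T \geq 1$, the minimum $C_\psi(T)$ is attained by an integral flow $g$ with $|g_e| \leq T$ for all $e$.
Given rational values $\psi(1), \ldots, \psi(T)$, such a flow can be found in polynomial time.
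\end{fact}

We recall the reason.
Cancelling flow around cycles does not increase the cost, so we may restrict attention to flows with $|g_e| \leq T$.
Replace each edge by $T$ arcs of capacity one in each direction, the $j$-th having cost $\psi(j)-\psi(j-1)$.
These costs are nonnegative and nondecreasing in $j$, so the cheapest way to send a net amount $z \in [-T,T]$ across the edge costs $\psi(z)$.
We now have an ordinary minimum cost flow problem with unit capacities, and $T$ shortest path augmentations produce an integral optimum.

\section{Integral Flow Algorithm} \label{s:algorithm}

We compare integral flows with the relaxation in Section~\ref{ss:convex} and state the algorithm in Section~\ref{ss:algorithm}.
The two guarantees are derived in Sections~\ref{ss:constant} and~\ref{ss:large}.

\subsection{Convex Programming Relaxation} \label{ss:convex}

The relaxation of~\cite{CLSWZ} is
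\begin{equation} \tag{CP} \label{eq:CP}
R := \inf \Big\{ \Reff_x(s,t) ~\Big|~ x \in [0,1]^E,~ \sum_{e \in E} x_e \leq k \Big\}.
\end{equation}
A shortest path shows that $R \leq d$.
If $k \geq |E|$, then $G$ itself attains $R$ by Fact~\ref{f:Thomson} and we return it.
So we may assume $k < |E|$ when discussing running times.

\begin{lemma}[Comparison] \label{l:key}
Let $\lambda, \mu > 0$, and let $\psi$ be a cost function with $\psi(z) \leq \lambda z^2 + \mu$ for all $z$.
Then $C_\psi(T) \leq \lambda T^2 R + \mu k$ for every $T \geq 1$.
\end{lemma}

\begin{proof}
Let $x$ be feasible for~\eqref{eq:CP} with finite objective value, and let $f$ be its electrical flow.
Since $\psi$ is convex and $\psi(0)=0$, every edge with $0 < x_e \leq 1$ satisfies
\[
\psi(Tf_e) \leq x_e \, \psi\Big( \frac{Tf_e}{x_e} \Big) \leq \lambda T^2 \frac{f_e^2}{x_e} + \mu x_e.
\]
The other edges carry no flow.
Summing, the flow $Tf$ has cost at most $\lambda T^2 \Reff_x(s,t) + \mu k$.
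Now take the infimum over $x$.
\end{proof}

\subsection{Minimum Energy Integral Flows} \label{ss:algorithm}

Let $Q(T)$ be the minimum energy of an integral flow of value $T$, and let $q$ be the cost function with $q(j)=j^2$ at the integers.
By Fact~\ref{f:integral}, $Q(T) = C_q(T)$, and we can compute an integral flow attaining it.
If $z$ has fractional part $u$, then $q(z) = z^2 + u(1-u) \leq z^2 + 1/4$.
So Lemma~\ref{l:key} gives
\begin{equation} \label{eq:Q}
Q(T) \leq T^2 R + k/4 \qquad \text{for every integer } T \geq 1.
\end{equation}

\begin{framed}
\noindent{\bf Integral Flow Algorithm}
\begin{enumerate}
\item Find the smallest integer $T \geq 1$ with $Q(T+1) > k$.
\item Return the support $H$ of a minimum energy integral flow of value $T$.
\end{enumerate}
\end{framed}

\subsection{Constant Factor Approximation} \label{ss:constant}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In an integral flow of value $j$, the edges at $s$ alone contribute energy at least $j$.
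Hence $T \leq k$, and the algorithm runs in polynomial time.
Since $Q(1) \leq d \leq k$, the choice of $T$ ensures $Q(T) \leq k$, and so $H$ has at most $k$ edges by~\eqref{eq:support}.

Applying~\eqref{eq:Q} at $T+1$ gives $k < (T+1)^2 R + k/4$, that is, $k/4 < (T+1)^2R/3$.
Applying~\eqref{eq:support}, and then~\eqref{eq:Q} at $T$, gives
\begin{equation} \label{eq:ratio}
\Reff_H(s,t) \leq \frac{Q(T)}{T^2} \leq R + \frac{k}{4T^2} \leq \Big( 1 + \frac{(T+1)^2}{3T^2} \Big) R.
\end{equation}
As $T+1 \leq 2T$, the right hand side is at most $\frac73 R$.
\end{proof}

\begin{remark}[Rounding]
The guarantee is relative to~\eqref{eq:CP}, although the algorithm never has to solve that program.
To round a given feasible solution $x$, optimal or not, run the algorithm on the edges with $x_e>0$ together with one shortest $s$-$t$ path.
The solution $x$ is feasible for this smaller instance, so the output has effective resistance at most $\frac73 \Reff_x(s,t)$.
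\end{remark}

\subsection{The Large Budget Case} \label{ss:large}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Sending all the flow along a shortest path shows that $k < Q(T+1) \leq (T+1)^2 d \leq 4T^2 d$.
Thus $1/T < 2\sqrt{d/k} \leq \eps$, and the factor in~\eqref{eq:ratio} is
\[
\frac43 + \frac{2}{3T} + \frac{1}{3T^2} \leq \frac43 + \frac1T \leq \frac43 + \eps. \qedhere
\]
\end{proof}

\section{Tight Integrality Gap} \label{s:gap}

The factor in~\eqref{eq:ratio} exceeds two only when $T=1$.
We handle this case in Section~\ref{ss:upper} by charging less for an edge that carries two units, and recall the matching example in Section~\ref{ss:lower}.
Together they prove Theorem~\ref{t:two}.

\subsection{Upper Bound} \label{ss:upper}

The following bound appears in~\cite[Section~3.4]{CLSWZ}, where it is also used for small budgets.
It is another instance of Lemma~\ref{l:key}.

\begin{lemma} \label{l:distance}
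$R \geq d^2/k$.
\end{lemma}

\begin{proof}
Take $\psi(z) = |z| \leq \frac{k}{2d} z^2 + \frac{d}{2k}$.
The support of an integral flow of value one contains an $s$-$t$ path, so Fact~\ref{f:integral} and Lemma~\ref{l:key} give $d \leq C_\psi(1) \leq \frac{k}{2d} R + \frac{d}{2}$.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{t:two}]
If $k \leq 2d$, return a shortest path.
Its resistance is $d \leq 2d^2/k \leq 2R$.
If $k \geq 4d$, run the Integral Flow Algorithm.
Here $Q(2) \leq 4d \leq k$, so $T \geq 2$ and the factor in~\eqref{eq:ratio} is at most $7/4$.

In the remaining case, $\lambda := k/(4d)$ lies in $(\frac12, 1)$.
Define
\[
\psi(z) := \max\big\{ |z|,~ (4\lambda-1)|z| - (4\lambda-2) \big\}.
\]
The two terms agree at $|z|=1$ and $4\lambda - 1 > 1$, so $\psi$ is a cost function with $\psi(1)=1$ and $\psi(2)=4\lambda$.
Subtracting the two terms from $\lambda z^2 + \frac{1}{4\lambda}$ leaves, respectively,
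\[
\frac{(2\lambda|z| - 1)^2}{4\lambda}
\qquad \text{and} \qquad
\frac{(2\lambda|z| - 4\lambda + 1)^2}{4\lambda}.
\]
Hence $\psi(z) \leq \lambda z^2 + \frac{1}{4\lambda}$ for all $z$.

Use Fact~\ref{f:integral} to find an integral flow $g$ of value two and cost $C_\psi(2)$ with $|g_e| \leq 2$, and return its support $H$.
Each edge of $H$ costs at least one, while two units along a shortest path cost $4\lambda d = k$.
Therefore $|E(H)| \leq C_\psi(2) \leq k$.
Moreover, $\lambda j^2 \leq \psi(j)$ for $j \in \{0, \pm1, \pm2\}$.
By~\eqref{eq:support} and Lemmas~\ref{l:key} and~\ref{l:distance},
\[
\Reff_H(s,t) \leq \frac{\ene(g)}{4} \leq \frac{C_\psi(2)}{4\lambda} \leq R + \frac{k}{16\lambda^2} = R + \frac{d^2}{k} \leq 2R. \qedhere
\]
\end{proof}

\subsection{Lower Bound} \label{ss:lower}

The example is that of~\cite[Section~3.1.1]{CLSWZ}.
Let $G$ consist of two internally disjoint $s$-$t$ paths of length $d \geq 2$, and let $k = 2d-1$.
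Only one whole path fits in the budget, so the integral optimum is $d$.
Setting $x_e = k/(2d)$ on every edge gives $R \leq d^2/k$.
The gap of this instance is thus at least $k/d = 2 - 1/d$, which tends to two.
This completes the proof of Theorem~\ref{t:two}.

\section{Concluding Remarks}

Minimizing energy over integral flows gives a short route to a constant factor approximation, and a variant determines the integrality gap.
Some questions remain.
\begin{enumerate}
\item Is there a polynomial time algorithm with ratio a constant smaller than two for all budgets? Its analysis would need a better lower bound than~\eqref{eq:CP}.
\item By Theorem~\ref{t:large}, the integrality gap is at most $4/3 + o(1)$ as $k/d \to \infty$. We do not know the exact limit.
\item The energy bounds both quantities in~\eqref{eq:support} because each edge has cost equal to its resistance. The problem with unrelated costs and resistances, posed in~\cite{CLSWZ}, is not settled by this argument.
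\end{enumerate}

\end{document}
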